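\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{examp}{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\xx}{\bar{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\title[A short proof of the Borisov--Freitas expansions]
{A short proof of the Borisov--Freitas expansions for Dirichlet
eigenvalues and eigenfunctions on thin planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 35J05, 35C20}

\begin{document}

\begin{abstract}
Borisov and Freitas found complete asymptotic expansions for a
two-parameter family of Dirichlet eigenvalues and eigenfunctions of a
planar domain squeezed onto a segment. We give a short proof, based on a
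factorization which reduces the construction to the perturbation series of
a simple eigenvalue. For transverse modes other than the first, the
eigenfunction series must be read as describing a sum of eigenfunctions
whose eigenvalues agree to all orders: we show that, for a generic local
perturbation of the disk, it describes no single eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

When a planar domain is compressed by a factor $\e$ in one direction, its
low Dirichlet eigenfunctions concentrate where the domain is widest.
Friedlander and Solomyak~\cite{FS} found the first two terms in the
asymptotics of the eigenvalues. Borisov and Freitas~\cite{BF} found all the
terms, for a family $\lambda_{n,m}(\e)$ indexed by a transverse mode $n$ and
a longitudinal mode $m$. For the ellipse with diameters $1$ and $\e$, for
instance, their series begins with
\begin{equation}\label{ellipse}
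\lambda_{n,m}(\e)=\frac{\pi^2n^2}{\e^2}+\frac{2\pi n(2m-1)}{\e}
+3(2m^2-2m+1)+\Odr(\e).
\end{equation}
This note gives a simpler proof of their main result,
\cite[Theorem~1]{BF}, with the same hypotheses, coefficients and norms.
References to \cite{BF} are to the arXiv text.

As in \cite{BF}, we build an approximate eigenfunction and then use the
spectral theorem, but both steps become shorter. In \cite{BF} the leading
operator has an infinite-dimensional kernel. This leads to three families
of boundary value problems, and to an induction in which each coefficient
is found partly at one step and partly several steps later. We divide one
Fourier component of the equation by a power of $\e$, see~\eqref{factor}.
The kernel of the leading operator then becomes one-dimensional, and one
linear equation gives each coefficient in full. No table of Taylor
coefficients and no asymptotic theory of ordinary differential equations is
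needed. In the second step we sum the series first, so that all errors are
smaller than any power of $\e$. The single inequality~\eqref{key} then
yields the eigenvalue and the eigenfunction together. Since powers of $\e$
may be lost freely, the textbook elliptic estimate replaces the
boundary-integral computation used in \cite{BF} for the second derivatives.

One clause of the original statement needs a correction. It is asserted
in \cite{BF} that, for all $n$ and $m$, the series approximates an
eigenfunction associated with $\lambda_{n,m}(\e)$. The
Vishik--Lyusternik lemma~\cite{VL} used there gives only a linear
combination of eigenfunctions with nearby eigenvalues. For $n=1$ we prove
the assertion as it stands. For $n\geqslant2$ we prove it for a sum of
eigenfunctions whose eigenvalues all have the expansion of
$\lambda_{n,m}(\e)$, and we show that \emph{the assertion for a single
eigenfunction is false in general}. The distinction between modes and
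quasimodes goes back to Arnol'd~\cite{Ar}. Borisov and Cardone~\cite{BC}
noted the corresponding difficulty for thin rods, and restricted their
eigenfunction expansions to the first series.

Among later treatments, \cite{BF2} extends the construction of \cite{BF} to
any dimension and identifies the $\lambda_{1,m}$ with the lowest
eigenvalues, while Fang~\cite{Fa} expands the low eigenvalues for a positive
analytic width through a block decomposition of the Laplacian. The closest
to ours is that of Grieser~\cite[Sections~5 and~6]{Gr}, who constructs
quasimodes for low eigenvalues on a blown-up space. We take from there the
idea of working with functions smooth in the small parameter and finishing
with Borel's lemma. Our factorization does the work of his remainder spaces
and leading part maps. The compactness argument in Lemma~\ref{low} is of
the $\Gamma$-convergence type used for thin tubes in~\cite{BMT}. The
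counterexample uses the Baire category method of generic spectral
theory~\cite{Uh} and the principle that eigenvalue crossings are
unstable; compare~\cite{Te,HJ}.

Section~\ref{stat} contains the statements. The expansions are proved in
Section~\ref{proof1}. Section~\ref{proof2} gives the counterexample and is
not used in that proof. Two examples close the paper.

\section{Statement of results}\label{stat}

Let $h_\pm\in C[0,1]$ be such that $H:=h_++h_-$ is positive on $(0,1)$, and
put
\[
\Om_\e:=\{x:\ 0<x_1<1,\ -\e h_-(x_1)<x_2<\e h_+(x_1)\}.
\]
Suppose that the maximum of $H$ over $[0,1]$ is reached only at
$\xx\in(0,1)$, and that $h_\pm$ are $C^\infty$ on
$(\xx-\delta,\xx+\delta)\subset(0,1)$. With $H_i:=H^{(i)}(\xx)$ and
$h_i:=h_-^{(i)}(\xx)$, suppose also that for some $k\geqslant1$
\begin{equation}\label{flat}
H_1=\dots=H_{2k-1}=0,\qquad H_{2k}<0.
\end{equation}
We write $A$ for the operator $-\Delta$ in $\Om_\e$ with Dirichlet
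conditions, and $\lambda_1(\e)\leqslant\lambda_2(\e)\leqslant\dots$ for its
eigenvalues. Put $\Om_\e^{\delta/3}:=\Om_\e\cap\{|x_1-\xx|<\delta/3\}$, and
fix a smooth function $\chi(x_1)$ equal to $1$ for $|x_1-\xx|<\delta/3$ and
to $0$ for $|x_1-\xx|>\delta/2$. All functions are real, unlabelled norms
and inner products are those of $L_2$, and $\Odr(\e^\infty)$ means
$\Odr(\e^N)$ for every $N$.

The small parameter and the variables, called $\xi_1,\xi_2$ in \cite{BF},
are
\[
\eta:=\e^{1/(k+1)},\qquad t:=\frac{x_1-\xx}{\eta},\qquad
s:=\frac{x_2+\e h_-(x_1)}{\e H(x_1)}.
\]
Given $n\in\mathbb N$, let
\begin{equation}\label{V}
V:=\frac{\pi^2n^2}{\eta^{2k}}
\left(\frac1{H^2(\xx+\eta t)}-\frac1{H_0^2}\right)
=V_0(t)+\eta V_1(t)+\eta^2V_2(t)+\dots
\end{equation}
By Taylor's formula, with $\delta_{1k}$ the Kronecker symbol,
\begin{gather*}
V_0=-\frac{2\pi^2n^2H_{2k}}{(2k)!\,H_0^3}\,t^{2k},\qquad
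V_1=-\frac{2\pi^2n^2H_{2k+1}}{(2k+1)!\,H_0^3}\,t^{2k+1},\\
V_2=-\frac{2\pi^2n^2H_{2k+2}}{(2k+2)!\,H_0^3}\,t^{2k+2}
+\delta_{1k}\frac{3\pi^2n^2H_{2k}^2}{((2k)!)^2H_0^4}\,t^{4k}.
\end{gather*}
Since $V_0\to+\infty$ as $|t|\to\infty$, the operator
$G_n:=-d^2/dt^2+V_0$ in $L_2(\R)$ has discrete simple spectrum
$\Lambda_{n,1}<\Lambda_{n,2}<\dots$, see \cite[Ch.~2]{BS}. Its normalized
eigenfunctions $\Phi_{n,m}$ are even or odd, because $V_0$ is even.

\begin{theorem}\label{main}
Fix $n,m\in\mathbb N$ and write $\Lambda=\Lambda_{n,m}$, $\Phi=\Phi_{n,m}$.
There are numbers $c_i$, smooth functions $\psi_i(t,s)$ decaying
exponentially in $t$, and, for all small $\e$, an eigenvalue
$\lambda_{n,m}(\e)$ of $A$ and a nonzero function $\psi_{n,m}(\cdot,\e)$,
with the following properties.

{\rm(i)} For every $N\geqslant2k$,
\begin{equation}\label{ev}
\e^2\lambda_{n,m}(\e)=c_0+\sum_{i=2k}^Nc_i\eta^i+\Odr(\eta^{N+1}).
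\end{equation}

{\rm(ii)} For every $N\geqslant0$, the remainder
$R_N:=\psi_{n,m}-\chi\sum_{i=0}^N\eta^i\psi_i$ satisfies
\begin{equation}\label{ef}
\|R_N\|_{L_2(\Om_\e)}+\e\|R_N\|_{W_2^1(\Om_\e)}
+\e^2\|R_N\|_{W_2^2(\Om_\e^{\delta/3})}
=\Odr\big(\sqrt{\e\eta}\;\eta^{N+1}\big).
\end{equation}

{\rm(iii)} The coefficients are given by the recursion~\eqref{rec}. In
particular, $\psi_0=\Phi(t)\sin\pi ns$ and $\psi_1=\Psi_1(t)\sin\pi ns$,
where $(G_n-\Lambda)\Psi_1=-V_1\Phi$ and $(\Psi_1,\Phi)=0$, and
\begin{gather*}
c_0=\frac{\pi^2n^2}{H_0^2},\qquad c_{2k}=\Lambda,\qquad c_{2k+1}=0,\\
c_{2k+2}=\frac{\pi^2n^2h_1^2}{H_0^2}+(V_1\Psi_1,\Phi)+(V_2\Phi,\Phi).
\end{gather*}

{\rm(iv)} The function $\psi_{n,m}$ is a sum of eigenfunctions of $A$ with
eigenvalues in an interval $I_\e\ni\lambda_{n,m}(\e)$ of length
$\Odr(\e^\infty)$. If $n=1$, then $\lambda_{1,m}(\e)=\lambda_m(\e)$, this
eigenvalue is simple, and $\psi_{1,m}$ is an associated eigenfunction.
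\end{theorem}

The factor $\sqrt{\e\eta}$ in \eqref{ef} is the order of
$\|\chi\psi_0\|_{L_2(\Om_\e)}$. For any $n$, the function $\psi_{n,m}$ is an
eigenfunction whenever $I_\e$ contains just one point of the spectrum. The
second theorem shows that for $n\geqslant2$ it cannot be required to be one
for all small $\e$.

Let $J:=[1/8,1/4]$, and let $X$ be the set of all $\rho\in C^\infty(\R)$
supported in $J$ with $\max|\rho|<1/10$. In the $C^\infty$ topology this is
an open subset of a Fr\'echet space, hence a Baire space. For $\rho\in X$
the functions
\begin{equation}\label{disk}
h_-=(x_1-x_1^2)^{1/2},\qquad h_+=h_-+\rho
\end{equation}
satisfy our hypotheses with $\xx=1/2$, $\delta=1/4$ and $k=1$. The function
$e_\e:=\chi\psi_0/\|\chi\psi_0\|_{L_2(\Om_\e)}$ does not depend on $\rho$.

\begin{theorem}\label{counter}
Let $n\geqslant2$ and $m\geqslant1$. For a residual set of $\rho\in X$,
\[
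\liminf_{\e\to0}\ \sup_v\,(v,e_\e)^2\leqslant\frac12,
\]
where $v$ runs over all normalized eigenfunctions of $A$.
\end{theorem}

If $\psi_{n,m}$ could be taken to be an eigenfunction, then \eqref{ef} with
$N=0$ would force the supremum to tend to $1$. Residual sets are dense, so
this is impossible for some smooth strictly convex domains arbitrarily
close to the disk.

\section{Proof of Theorem~\ref{main}}\label{proof1}

The function we construct will be multiplied by $\chi$. While constructing
it we may therefore alter $h_\pm$ for $|x_1-\xx|>2\delta/3$, and assume that
they are smooth on $\R$ and constant near $\pm\infty$, with $H>0$.

By the chain rule,
\[
\e\p_{x_2}=H^{-1}\p_s,\qquad \eta\p_{x_1}=D:=\p_t+\eta b\,\p_s,\qquad
b:=\frac{h_-'-sH'}{H},
\]
where $h_-$, $H$ and their derivatives are evaluated at $\xx+\eta t$. Write
the spectral parameter as $\lambda=\e^{-2}(c_0+\eta^{2k}\nu)$, with
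$c_0=\pi^2n^2/H_0^2$. Since $\e=\eta^{k+1}$,
\[
\e^2(-\Delta-\lambda)=H^{-2}T+\eta^{2k}(L-\nu),\qquad
T:=-\p_s^2-\pi^2n^2,\quad L:=-D^2+V.
\]
Let $P$ be the orthogonal projection onto $\sin\pi ns$ in $L_2(0,1)$, acting
in the variable $s$, and let $Q:=1-P$. On functions vanishing at $s=0,1$ we
have $PT=TP=0$, and hence
\begin{equation}\label{factor}
\begin{gathered}
\e^2(-\Delta-\lambda)=(\eta^{2k}P+Q)\,F(\nu),\\
F(\nu):=H^{-2}T+(P+\eta^{2k}Q)(L-\nu).
\end{gathered}
\end{equation}
We shall solve $F(\nu)\psi=0$ to all orders in $\eta$. At $\eta=0$ and
$\nu=\Lambda$ the operator $F(\nu)$ becomes
\[
M:=H_0^{-2}T+P(G_n-\Lambda),
\]
which annihilates $\psi_0:=\Phi(t)\sin\pi ns$.

Let $\cE$ be the space of smooth functions of
$(t,s,\eta)\in\R\times[0,1]^2$ which, together with each of their
derivatives, are $\Odr(e^{-a|t|})$ for every $a>0$, uniformly in $s$ and
$\eta$. Let $\cE_0$ consist of those independent of $\eta$. By Taylor's
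formula, an element of $\cE$ which vanishes at $\eta=0$ belongs to
$\eta\cE$. By \eqref{flat}, $V=t^{2k}U(\eta t)$, where $U$ is smooth and
bounded with all its derivatives. Thus all derivatives of the coefficients
of $F(\nu)$ grow at most polynomially in $t$, and $F(\nu)$ maps $\cE$ to
itself. We put $\langle f,g\rangle:=2\iint fg\,dt\,ds$, so that
$\langle\psi_0,\psi_0\rangle=1$.

\begin{lemma}\label{solve}
We have $\psi_0\in\cE_0$. For each $f\in\cE_0$ there is exactly one pair
$(\varphi,c)\in\cE_0\times\R$ such that
\[
M\varphi=c\psi_0-f,\qquad \varphi|_{s=0,1}=0,\qquad
\langle\varphi,\psi_0\rangle=0.
\]
Moreover, $c=\langle f,\psi_0\rangle$.
\end{lemma}

\begin{proof}
With $P\varphi=v(t)\sin\pi ns$ and $Pf=g(t)\sin\pi ns$, the equation splits
into the two uncoupled equations
\[
TQ\varphi=-H_0^2Qf,\qquad (G_n-\Lambda)v=c\Phi-g.
\]
The only solution of the first which vanishes at $s=0,1$ is
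\[
Q\varphi=\frac{H_0^2}{\pi n}\,Q\int_0^s\sin\big(\pi n(s-s')\big)\,
(Qf)(t,s')\,ds'\in\cE_0;
\]
the integral vanishes at $s=1$ because $Qf$ is orthogonal to $\sin\pi ns$.
Since $\Lambda$ is simple and isolated, the second is solvable exactly when
$c=(g,\Phi)=\langle f,\psi_0\rangle$, and it then has one solution
orthogonal to $\Phi$.

It remains to show that if $v$ is in the domain of $G_n$ and
$q:=(G_n-\Lambda)v\in\cE_0$, then $v\in\cE_0$. This is to be applied first
to $\Phi$ and then to the solution just found. Such a $v$ is smooth and
tends to zero at infinity. Given $a>0$, take $R>0$ with
$V_0-\Lambda\geqslant a^2+1$ for $|t|\geqslant R$. For large $C$ the
functions $z_\pm:=Ce^{-a|t|}\pm v$ are non-negative at $|t|=R$ and satisfy
$z_\pm''\leqslant(V_0-\Lambda)z_\pm$ for $|t|>R$. They can have no negative
minimum there, so $v=\Odr(e^{-a|t|})$, for every $a$. The equation gives the
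same for $v''$, the inequality
$|v'(t)|\leqslant2\max_{[t,t+1]}|v|+\max_{[t,t+1]}|v''|$ gives it for $v'$,
and differentiating the equation gives it for the higher derivatives.
\end{proof}

Put $c_{2k}:=\Lambda$ and
\[
\psi^{[j]}:=\sum_{i<j}\eta^i\psi_i,\qquad
\nu^{[j]}:=\sum_{i<j}\eta^ic_{2k+i},\qquad
f_j:=\eta^{-j}F(\nu^{[j]})\psi^{[j]}.
\]
We choose the coefficients so that $f_j\in\cE$ for all $j\geqslant1$. For
$j=1$ this holds because $M\psi_0=0$. If it holds for $j$, then
\[
\eta f_{j+1}=f_j+F(\nu^{[j+1]})\psi_j-c_{2k+j}(P+\eta^{2k}Q)\psi^{[j]}
\]
lies in $\eta\cE$ precisely when it vanishes at $\eta=0$, that is, when
\begin{equation}\label{rec}
M\psi_j=c_{2k+j}\psi_0-f_j|_{\eta=0}.
\end{equation}
We define $(\psi_j,c_{2k+j})$ from this equation by Lemma~\ref{solve}. By the
uniqueness in that lemma, we obtain the only formal solution of the
Dirichlet eigenvalue problem which starts with $(\psi_0,\Lambda)$ and has
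$\langle\psi_j,\psi_0\rangle=0$ for $j\geqslant1$. The same normalization is
used in \cite{BF}, so the coefficients coincide with those found there.

Let us compute the first two steps. We have
$D=\p_t+\eta\beta\p_s+\eta^2t\gamma(s)\p_s+\dots$, with $\beta=h_1/H_0$ and
some function $\gamma$. Hence $L=G_n+\eta L_1+\eta^2L_2+\dots$, where
\[
L_1=V_1-2\beta\p_t\p_s,\qquad
L_2=V_2-\beta^2\p_s^2-(2t\p_t+1)\gamma(s)\p_s.
\]
As $P\cos\pi ns=0$, we get $f_1|_{\eta=0}=PL_1\psi_0=V_1\psi_0$. Therefore
$c_{2k+1}=(V_1\Phi,\Phi)=0$, since $V_1$ is odd, and
$\psi_1=\Psi_1\sin\pi ns$. Next, $PF(\nu)=P(L-\nu)$ gives
\[
c_{2k+2}=\langle L_1\psi_1+L_2\psi_0,\psi_0\rangle
=(V_1\Psi_1,\Phi)+(V_2\Phi,\Phi)+\pi^2n^2\beta^2.
\]
The term with $\gamma$ drops out because $2t\p_t+1$ is antisymmetric. This
proves (iii).

We now sum the series by Borel's method. Take $\vartheta\in C_0^\infty(\R)$
equal to $1$ near $0$, and set
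$\psi:=\sum_i\vartheta(\eta/\eta_i)\eta^i\psi_i$. Here $\eta_i>0$ is so small
that the derivatives of order less than $i$ of the $i$-th term are bounded
by $2^{-i}e^{-i|t|}$. Sum $\sum_i\eta^ic_{2k+i}$ in the same way to a smooth
function $\nu(\eta)$. Then $\psi\in\cE$ vanishes at $s=0,1$, and
\begin{equation}\label{borel}
\psi-\psi^{[j]}\in\eta^j\cE,\qquad F(\nu)\psi\in\eta^j\cE
\qquad\text{for all }j.
\end{equation}

Return to the original domain, and let $u:=\chi\psi$ and
$\lambda:=\e^{-2}(c_0+\eta^{2k}\nu)$. The function $u$ is in the domain of
$A$, and $\|u\|^2\sim\e\eta H_0/2$ because $dx=\e\eta H\,dt\,ds$. The
derivatives of $\chi$ are supported in $|t|\geqslant\delta/(3\eta)$, where
$\psi$ and its derivatives are $\Odr(\e^\infty)$. So \eqref{factor} and
\eqref{borel} give $\|(A-\lambda)u\|\leqslant r^2\|u\|$ for some positive
$r=\Odr(\e^\infty)$.

Let $\psi_{n,m}$ be the spectral projection of $u$ corresponding to
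$I_\e:=[\lambda-r,\lambda+r]$, and let $w:=u-\psi_{n,m}$. Expanding in
eigenfunctions of $A$, we see that
\begin{equation}\label{key}
r\|w\|\leqslant\|(A-\lambda)w\|\leqslant\|(A-\lambda)u\|\leqslant r^2\|u\|.
\end{equation}
Once $r<1$ this shows that $\psi_{n,m}\ne0$. Hence $I_\e$ contains an
eigenvalue, which we call $\lambda_{n,m}(\e)$. This proves (i) and the first
part of (iv).

By \eqref{key}, the quantities $\|w\|$, $\|Aw\|$ and
$\|\nabla w\|^2=(Aw,w)$ are $\Odr(\e^\infty)$. For the second derivatives we
use the usual estimate up to a flat boundary
\cite[Sections~8.3 and~8.4]{GT}. If $\mathcal L$ is a second order elliptic
operator on $K=(-2,2)\times(0,1)$, and $w\in W_2^1(K)$ vanishes on the
horizontal sides, then
\[
\|w\|_{W_2^2((-1,1)\times(0,1))}\leqslant
C\big(\|\mathcal Lw\|_{L_2(K)}+\|w\|_{W_2^1(K)}\big),
\]
with $C$ depending only on the ellipticity constant and the $C^1$ norms of
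the coefficients. In the variables $z=(x_1-p)/\e$ and $s$, where
$|p-\xx|\leqslant\delta/3$, this applies to
$\e^2\Delta=(\p_z+\e b\,\p_s)^2+H^{-2}\p_s^2$ uniformly in $p$ and small
$\e$. Changing variables and adding over $\Odr(\e^{-1})$ values of $p$ costs
a fixed power of $\e$. Hence
$\|w\|_{W_2^2(\Om_\e^{\delta/3})}=\Odr(\e^\infty)$.

By \eqref{borel}, $R_N=\eta^{N+1}\chi f-w$ with $f\in\cE$. Here
$\|\chi f\|=\Odr(\sqrt{\e\eta})$, and each differentiation in $x$ costs at
most a factor $\e^{-1}$. This proves (ii).

Only the assertion about $n=1$ in (iv) is left.

\begin{lemma}\label{low}
Let $n=1$. For each $j$, the number
$\nu_j:=\eta^{-2k}(\e^2\lambda_j(\e)-c_0)$ tends to $\Lambda_{1,j}$ as
$\e\to0$.
\end{lemma}

\begin{proof}
By \eqref{ev}, $\lambda_{1,1}<\dots<\lambda_{1,j}$ for small $\e$. Hence
$\lambda_j\leqslant\lambda_{1,j}$ and $\limsup\nu_j\leqslant\Lambda_{1,j}$.

For the lower bound, extend the first $j$ eigenfunctions by zero, and take
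them orthonormal in $L_2(\R^2)$ with respect to the affine variables $t$ and
$y:=(x_2+\e h_0)/(\e H_0)$. A unit vector $v$ in their span satisfies
\[
\iint\big(\eta^{2k}v_t^2+H_0^{-2}v_y^2\big)\leqslant c_0+\eta^{2k}\nu_j.
\]
The vertical sections have length $H/H_0$, so Friedrichs' inequality on them
gives $H_0^{-2}\iint v_y^2\geqslant\iint(c_0+\eta^{2k}V)v^2$, with $V$
defined by the original $H$. Thus
\begin{equation}\label{two}
\iint v_y^2\leqslant\pi^2+H_0^2\eta^{2k}\nu_j,\qquad
\iint(v_t^2+Vv^2)\leqslant\nu_j.
\end{equation}
By \eqref{flat} and the uniqueness of the maximum,
$V\geqslant\kappa t^{2k}$ on the domain, with a constant $\kappa>0$. The
eigenfunctions are therefore bounded in $W_2^1(\R^2)$, have
$\iint t^{2k}v^2$ bounded, and are supported in a fixed horizontal strip. By
Rellich's theorem they converge strongly in $L_2$ and weakly in $W_2^1$
along a sequence on which $\nu_j\to\nu_*:=\liminf\nu_j$.

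The limits are orthonormal, and they vanish outside $0\leqslant y\leqslant1$
by the continuity of $h_\pm$ at $\xx$. By \eqref{two} and lower
semicontinuity, each unit vector $v$ in their span has
$\iint v_y^2\leqslant\pi^2$ and $\iint(v_t^2+V_0v^2)\leqslant\nu_*$. The
first bound is the equality case of Friedrichs' inequality on $(0,1)$, so
$v=f(t)\sin\pi y$. The second then says that the Rayleigh quotient of $G_1$
is at most $\nu_*$ on a $j$-dimensional space of functions $f$. By the
minimax principle, $\Lambda_{1,j}\leqslant\nu_*$.
\end{proof}

For $n=1$, any $\lambda_j(\e)\in I_\e$ has $\nu_j=\Lambda_{1,m}+o(1)$. By the
lemma, applied to the indices adjacent to $m$, this forces $j=m$ when $\e$
is small. So $I_\e$ contains $\lambda_m(\e)$ alone, with multiplicity one,
and Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem~\ref{counter}}\label{proof2}

The idea is that an eigenfunction which stays near $e_\e$ as $\e\to0$ must
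pass through a multiple eigenvalue. At that point a small change of the
boundary mixes it with another eigenfunction.

We recall two facts on regular perturbations of the boundary, see~\cite{He}.
Identify the domains \eqref{disk} for different $(\e,\rho)$ by the
diffeomorphisms preserving $x_1$ and $s$. The Dirichlet integral and the
$L_2$ product become forms $\mathfrak a$ and $\mathfrak b$ on a fixed space,
with coefficients depending smoothly on the parameters. The first fact is
the resulting continuity: each $\lambda_j$ is continuous in
$(\e,\rho)\in(0,\infty)\times X$, and along a convergent sequence of
parameters, normalized eigenfunctions for $\lambda_j$ have a subsequence
converging in $W_2^1$ to such an eigenfunction of the limit domain.

The second is Hadamard's formula. Let $E$ be an eigenspace at $(\e,\rho)$,
with eigenvalue $\lambda$. For $p\in J$ let $a_p\in E$ be such that
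$(v,a_p)$ is the normal derivative of $v\in E$ at $(p,\e h_+(p))$. Write
$a\otimes a$ for the operator $v\mapsto(v,a)a$. If $\rho$ is replaced by
$\rho+\tau\sigma$, with $\sigma$ smooth and supported in $J$, then for
$v,v'\in E$
\[
\frac{d}{d\tau}\Big|_{\tau=0}
(\mathfrak a_\tau-\lambda\mathfrak b_\tau)(v,v')=-(B_\sigma v,v'),\qquad
B_\sigma:=\e\int_J\sigma(p)\,a_p\otimes a_p\,dp.
\]
Suppose that normalized eigenfunctions $v_\tau$, with eigenvalues
$\lambda(\tau)$, converge to $v\in E$ along a sequence of nonzero
$\tau\to0$. For $v'\in E$ the functional
$(\mathfrak a_0-\lambda\mathfrak b_0)(\cdot,v')$ vanishes, so
\[
(\lambda(\tau)-\lambda)\,\mathfrak b_\tau(v_\tau,v')
=(\mathfrak a_\tau-\lambda\mathfrak b_\tau)(v_\tau,v')
=-\tau(B_\sigma v,v')+o(\tau).
\]
Dividing by $\tau$, we conclude that \emph{$v$ is an eigenvector of
$B_\sigma$}.

Fix $\theta\in(1/2,1)$ and call a unit vector $v$ \emph{close} if
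$(v,e_\e)^2\geqslant\theta$. By Bessel's inequality, a unit vector $v$
orthogonal to a close one has $(v,e_\e)^2\leqslant1-\theta$, and so is not
close.

\begin{lemma}\label{mix}
If $d:=\dim E\geqslant2$, then some $B_\sigma$ has no close eigenvector.
\end{lemma}

\begin{proof}
Suppose that they all have one. The $B_\sigma$ form a finite-dimensional,
hence closed, linear space $\mathcal B$. Concentrating $\sigma$ at $p$ shows
that $a_p\otimes a_p\in\mathcal B$. For nonzero $v\in E$ we have
$(v,a_p)\ne0$ on a dense open subset of $J$. Indeed, otherwise $v$ has zero
Cauchy data on an arc. Its extension by zero across the arc then solves
$-\Delta v=\lambda v$, so it is analytic and vanishes identically.

Choose $B\in\mathcal B$ with the largest number of distinct eigenvalues. Let
$v_1,\dots,v_d$ be an orthonormal eigenbasis, with eigenvalues $\beta_i$,
and choose $a=a_p$ with all $(v_i,a)\ne0$. The $\beta_i$ are distinct.
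Otherwise the compression of $a\otimes a$ to a multiple eigenspace has rank
one and is not scalar, so adding a small multiple of $a\otimes a$ to $B$
would increase the number of distinct eigenvalues.

For real $z\ne\beta_1,\dots,\beta_d$ put
\[
w(z):=(B-z)^{-1}a=\sum_i\frac{(v_i,a)}{\beta_i-z}\,v_i,\qquad
g(z):=\frac{(w(z),e_\e)^2}{\|w(z)\|^2}.
\]
For all but finitely many $z$ we have $(w(z),a)\ne0$. Then $w(z)$ spans the
eigenspace of $B-(w(z),a)^{-1}a\otimes a\in\mathcal B$ for the eigenvalue
$z$. A close eigenvector of this operator is either parallel or orthogonal
to $w(z)$, so $g(z)\notin(1-\theta,\theta)$.

However, $g$ extends continuously to $\R$, with $g(\beta_i)=(v_i,e_\e)^2$.
One of the $v_i$ is close, so one of these values is at least $\theta$ and
the others are at most $1-\theta$. Thus $g$ takes every value in
$(1-\theta,\theta)$, a contradiction.
\end{proof}

Let $C_j$ be the set of $(\e,\rho)$ for which $\lambda_j$ has a close
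eigenfunction. These sets are closed, by the continuity recalled above. They
form a locally finite family, since
$\theta\lambda_j\leqslant\|\nabla e_\e\|^2$ on $C_j$. Hence, for
$\e_0>0$, the set
\[
Y(\theta,\e_0):=\Big\{\rho\in X:\ (0,\e_0]\times\{\rho\}\subset
\bigcup_jC_j\Big\}
\]
is closed. Each $\rho$ for which the inequality in Theorem~\ref{counter}
fails lies in such a set with rational $\theta$ and $\e_0$. It therefore
suffices to show that $Y(\theta,\e_0)$ has no interior points.

Suppose that $\rho$ is one. The sets
$\{\e\leqslant\e_0:(\e,\rho)\in C_j\}$ form a locally finite closed cover of
$(0,\e_0]$. None of them is the whole interval. Indeed, by
Theorem~\ref{main} with $n=1$, the eigenvalue $\lambda_j$ is simple for small
$\e$, and the leading term $\chi\Phi_{1,j}\sin\pi s$ of its eigenfunction is
orthogonal to $e_\e$. Since the interval is connected, two of these sets
meet, say those with indices $i\ne j$ at the point $\e$. Two close vectors
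cannot be orthogonal, so $\lambda_i=\lambda_j$ there.

Fix this $\e$. The corresponding eigenspace $E$ has dimension at least two
and contains a close vector. Take $\sigma$ from Lemma~\ref{mix}. For small
$\tau$ we have $\rho+\tau\sigma\in Y(\theta,\e_0)$, so the perturbed domain
has a close eigenfunction $v_\tau$. Along a sequence $\tau\to0$ these
converge to a close eigenfunction $v$. It cannot be orthogonal to $E$, and
so it lies in $E$. But then $v$ is a close eigenvector of $B_\sigma$,
contrary to the choice of $\sigma$.\qed

\section{Examples}

In computations it helps to know that \emph{every $c_i$ with odd $i$
vanishes}. Indeed, the substitution $(t,\eta)\mapsto(-t,-\eta)$ sends $D$ to
$-D$ and fixes $H$ and $V$, so it preserves the Taylor series of $F(\nu)$.
It changes $\psi_0$ at most by a sign, and the uniqueness of the formal
solution shows that $\sum_i\eta^ic_{2k+i}$ is even in $\eta$.

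\begin{examp}[Ellipse]
Let $h_\pm=(x_1-x_1^2)^{1/2}$. Then $k=1$, $H_0=1$, $h_1=0$, and
\[
V=\frac{4\pi^2n^2t^2}{1-4\eta^2t^2},\qquad
V_0=4\pi^2n^2t^2,\quad V_1=0,\quad V_2=16\pi^2n^2t^4.
\]
For this harmonic oscillator $\Lambda_{n,m}=2\pi n(2m-1)$ and
$(t^4\Phi,\Phi)=3(2m^2-2m+1)/(16\pi^2n^2)$, which gives \eqref{ellipse}. For
$n=m=1$ we recover the terms $\pi^2\e^{-2}+2\pi\e^{-1}+3$ of \cite{BF}.
\end{examp}

\begin{examp}[A maximum of order $2k$]
Let $H=(1+(x_1-1/2)^{2k})^{-1/2}$, and let $h_-$ be any smooth function. Then
$V=V_0=\pi^2n^2t^{2k}$. If $\mu_m$ is the $m$-th eigenvalue of
$-d^2/dt^2+t^{2k}$, a dilation gives
$\Lambda_{n,m}=(\pi n)^{2/(k+1)}\mu_m$, and
\[
\lambda_{n,m}(\e)=\frac{\pi^2n^2}{\e^2}
+\mu_m\Big(\frac{\pi n}{\e}\Big)^{2/(k+1)}+\pi^2n^2h_1^2
+\Odr\big(\e^{2/(k+1)}\big).
\]
\end{examp}

\end{document}
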